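# Aiming Low by Truncation: A Short Proof of the Optional Stopping Theorem for Weakest Preexpectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hark, Kaminski, Giesl and Katoen gave conditions under which a subinvariant of a probabilistic loop is a lower bound on its weakest preexpectation. Their proof uses martingales, and they conjectured that a simpler proof exists within the expectation calculus. We give such a proof of the full theorem. Truncating the subinvariant shows that it overshoots by at most a constant times the expected looping time. Iterating this inequality turns the error into the tail of a convergent series. The argument also removes several hypotheses and gives a sharp convergence rate.

## 1. The theorem

We use the setting of [1]. The set $\Sigma$ of program states is countable. An *expectation* is a function $\Sigma\to[0,\infty]$. It is *finite* if it never takes the value $\infty$. Inequalities and limits are pointwise, $0\cdot\infty=0$, and $[\varphi]$ is the indicator function of a predicate $\varphi$.

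Fix a loop $\mathtt{while}(\varphi)\{C\}$. Let $\mu_s(t)$ be the probability that the body $C$, started in $s$, terminates in $t$, so that
$$\mathsf{wp}[\![C]\!](X)(s)=\sum_t\mu_s(t)X(t).$$
The body may contain loops. As in [1], we assume that it is *almost surely terminating* (AST): $\sum_t\mu_s(t)=1$ for every $s$.

For a postexpectation $f$, put
$$HX=[\varphi]\cdot\mathsf{wp}[\![C]\!](X),\qquad g=[\neg\varphi]\cdot f,\qquad \Phi(X)=g+HX .$$
The weakest preexpectation of the loop is the least fixed point
$$L=\operatorname{lfp}\Phi=\mathsf{wp}[\![\mathtt{while}(\varphi)\{C\}]\!](f).$$
The *looping time* $T$ is the number of times the body is executed. We write $\mathbb P_s$ and $\mathbb E_s$ for probabilities and expected values from the initial state $s$.

A finite expectation $I$

- is a *subinvariant* if $I\le\Phi(I)$;
- is *uniformly integrable for $f$* if $\Phi^n(I)\to L$;
- *harmonizes with $f$* if $I=f$ wherever $\varphi$ fails;
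- is *conditionally difference bounded* if there is a constant $c<\infty$ such that $\Delta I(s):=H\bigl(|I-I(s)|\bigr)(s)\le c$ for all $s$.

The following is the main theorem of [1], stated in its Section 5.

**Theorem 1 (Hark, Kaminski, Giesl, Katoen).** *Let $f$ be finite and let $I$ be a finite subinvariant. Then $I$ is uniformly integrable for $f$ if and only if $I\le L$. Moreover, $I$ is uniformly integrable for $f$ if one of the following holds.*

*(a) For every $s$ there is $N(s)\in\mathbb N$ with $\mathbb P_s(T\le N(s))=1$, and every $\Phi^n(I)$ is finite.*

*(b) $\mathbb E_sT<\infty$ for every $s$, $I$ harmonizes with $f$, $\Phi(I)$ is finite, and $I$ is conditionally difference bounded.*

*(c) $f$ and $I$ are bounded and the loop is AST.*

## 2. Previous work and what is new

Case (c) goes back to McIver and Morgan [2], and case (a) is easy. The substance of the theorem is case (b), in which both $I$ and $T$ may be unbounded.

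The proof in [1] translates the problem into one about submartingales and then follows the textbook proof of the optional stopping theorem [3, §12.5]. In their conclusion, the authors conjecture that the theorem "can be proven in purely expectation-theoretic terms".

Later work has produced related rules:

- Feng et al. [4] treat divergent loops by strengthening the guard, and give a further criterion for uniform integrability.
- Schreuder et al. [5] apply optional stopping under the general hypothesis of an integrable dominating random variable.
- Verscht et al. [6] prove rules resembling (a) and (c) in a multiobjective calculus.
- Kura, Unno and Tsukada [7] give a lower-bound rule based on uniqueness of fixed points. It is the closest in spirit to this paper, but its premises do not follow from (b), as Section 5 shows.

The simplest earlier proof of (b) that I know is the dominated-convergence argument of [1, 3].

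**What is new.** Section 3 proves all of Theorem 1 using one induction and elementary facts about nonnegative series. It uses no lemma of [1], no martingales or conditional expectations, and neither dominated convergence nor Fatou's lemma. Probability appears only to translate the hypotheses on $T$. This confirms the conjecture of [1]. Section 4 derives some strengthenings from the same argument.

Fact (1) and Lemma 2 below are standard arguments from the potential theory of Markov chains [8], and truncation is a standard device. The contribution is the two-step proof of (b), which to my knowledge is new.

## 3. The proof

### Preliminaries

The operator $H$ is multiplication by the nonnegative matrix $h(s,t)=[\varphi](s)\,\mu_s(t)$. So it is monotone and commutes with nonnegative scalars and countable sums. Since $C$ is AST, $H1=[\varphi]$.

For an expectation $u$, put $Gu=\sum_{k\ge0}H^ku$. Then $H^nGu=\sum_{k\ge n}H^ku$, and hence
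$$Gu=u+HGu,\qquad\text{and}\qquad H^nGu(s)\to0\ \text{ whenever } Gu(s)<\infty. \tag{1}$$

The iterates of $X\mapsto u+HX$ starting from $0$ are the partial sums of $Gu$. By monotonicity they lie below every fixed point, so $Gu$ is the least fixed point. In particular,
$$L=Gg=\lim_n\Phi^n(0). \tag{2}$$

The hypotheses on $T$ are translated by the identity
$$\mathbb P_s(T\ge n)=H^n1(s). \tag{3}$$
Both sides are the sum of $h(s,s_1)h(s_1,s_2)\cdots h(s_{n-1},s_n)$ over all $s_1,\dots,s_n$. Thus the loop is AST exactly when $H^n1\to0$, and its expected looping time is
$$\tau:=\sum_{n\ge1}H^n1=G[\varphi].$$

**Lemma 2.** *Let $X,u,R$ be expectations with $X\le u+HX$ and $X\le Gu+R$. Then $X(s)\le Gu(s)$ at every state $s$ where $H^nR(s)\to0$.*

*Proof.* We show that $X\le Gu+H^nR$ for all $n$. The case $n=0$ is assumed, and the induction step is
$$X\le u+HX\le u+HGu+H^{n+1}R=Gu+H^{n+1}R .$$
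Let $n\to\infty$. ∎

### Proof of Theorem 1

**The equivalence.** If $I\le L$, then $\Phi^n(0)\le\Phi^n(I)\le L$, so $\Phi^n(I)\to L$ by (2). Conversely, subinvariance gives $I\le\Phi^n(I)$ for all $n$, so $\Phi^n(I)\to L$ implies $I\le L$.

It remains to prove $I\le L$ in each case. By Lemma 2 with $X=I$ and $u=g$, it suffices to find an expectation $R$ with
$$I\le L+R\qquad\text{and}\qquad H^nR\to0 .$$

**Case (a).** Take $R=\infty=1+1+\cdots$. For $n>N(s)$ we have $H^n1(s)=0$ by (3), and therefore $H^nR(s)=0$.

**Case (c).** Take $R$ to be a finite constant bounding $I$. Then $H^nR=R\cdot H^n1\to0$.

**Case (b).** Take $R=c\tau$, where $\Delta I\le c$. Since $\tau=G[\varphi]$ is finite, $H^nR\to0$ by (1). So we only need the crude bound
$$I\le L+c\tau. \tag{4}$$

For $m\in\mathbb N$, let $I_m=\min(I,m)$. We claim that truncation spoils subinvariance by at most $c$ per iteration:
$$I_m\le g+c[\varphi]+HI_m. \tag{5}$$
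If $\varphi$ fails at $s$, then $I_m(s)\le I(s)\le\Phi(I)(s)=g(s)$. Suppose $\varphi$ holds at $s$. Truncation does not increase distances, so
$$I_m(s)\cdot1\le I_m+|I-I(s)|. \tag{6}$$
Apply $H$ and evaluate at $s$. Since $H1(s)=1$, we get $I_m(s)\le HI_m(s)+c$. This proves (5).

The series $\tau=\sum_{n\ge1}H^n1$ converges, so $H^nm\to0$ for the constant $m$. By (5), Lemma 2 applies to the triple $(X,u,R)=(I_m,\ g+c[\varphi],\ m)$ and gives
$$I_m\le G\bigl(g+c[\varphi]\bigr)=L+c\tau .$$
Letting $m\to\infty$ gives (4). ∎

## 4. What else the argument gives

Nothing in this section is needed for Theorem 1.

### Weaker hypotheses

The proof never used harmonization, the finiteness of $\Phi(I)$ or $\Phi^n(I)$, or the finiteness or boundedness of $f$. Moreover, only decreases of $I$ matter in (6). Write $x^+=\max(x,0)$ and define the *expected decrease*
$$d(s)=H\bigl((I(s)-I)^+\bigr)(s)\ \le\ \Delta I(s).$$

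**Theorem 3.** *Let $I$ and $u$ be expectations with $I$ finite and $I\le u+HI$. Suppose that $H^n1\to0$ wherever $Gu$ is finite. Then $I\le Gu$ wherever $Gd$ is finite.*

*Proof.* Inequality (6) remains true with $(I(s)-I)^+$ in place of $|I-I(s)|$. The proof of (5) therefore gives $I_m\le u+d+HI_m$. Lemma 2 with the triple $(I_m,\ u+d,\ m)$ gives $I_m\le Gu+Gd$ wherever $Gu$ is finite. Elsewhere this inequality is trivial. Hence $I\le Gu+Gd$ everywhere. Now apply Lemma 2 to $(I,\ u,\ Gd)$, using (1). ∎

Take $u=g$. For an AST loop, a finite subinvariant is then a lower bound as soon as its total expected decrease $Gd$ is finite. This holds, in particular, if $\tau$ is finite and $d$ is bounded.

Boundedness of $d$ is strictly weaker than boundedness of $\Delta I$. For example, take $f=I=b$, with $b\in\mathbb N$, in the loop
$$\mathtt{while}(a=1)\,\{\,\{a:=0\}\ [\tfrac12]\ \{b:=2b\}\,\}.$$
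Here $\{C_1\}[p]\{C_2\}$ runs $C_1$ with probability $p$ and $C_2$ otherwise. This instance is listed in [1, Appendix A] as beyond Theorem 1, because $\Delta I$ is unbounded. But $d=0$.

### Expected runtimes

The runtime rule of [1, Section 8] follows as well, again without harmonization. We use the decomposition $\mathsf{ert}[\![C]\!](X)=\mathsf{ert}[\![C]\!](0)+\mathsf{wp}[\![C]\!](X)$ of the expected-runtime transformer [9]. It shows that the runtime characteristic function of the loop, for postruntime $f$, is $X\mapsto u+HX$ with
$$u=1+[\neg\varphi]\cdot f+[\varphi]\cdot\mathsf{ert}[\![C]\!](0)\ \ge\ 1 .$$
Its least fixed point $Gu$ is $\mathsf{ert}[\![\mathtt{while}(\varphi)\{C\}]\!](f)$.

**Corollary 4.** *For this $u$, if $I$ is finite, $I\le u+HI$, and $d\le c$ for a constant $c<\infty$, then $I\le Gu$.*

*Proof.* Where $Gu$ is infinite there is nothing to prove. Where $Gu$ is finite, so is $G1\le Gu$. At those states $H^n1\to0$ and $Gd\le c\,G1<\infty$, so Theorem 3 applies. ∎

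### A sharp rate

Appendix D of [1] shows that (b) implies uniform integrability even when $I$ is not a subinvariant. We recover this with an explicit error bound.

**Proposition 5.** *Suppose $\tau$ and $I$ are finite, $I$ harmonizes with $f$, and $\Delta I\le c<\infty$. Then $L$ is finite and, for all $n$ and $s$,*
$$|\Phi^n(I)(s)-L(s)|\ \le\ c\,H^n\tau(s)\ =\ c\,\mathbb E_s\bigl[(T-n)^+\bigr].$$

*Proof.* The proof of (4) used subinvariance only to obtain $I\le g$ where $\varphi$ fails. Harmonization also gives this, so $I\le L+c\tau$.

For the other direction, apply $H$ to $I\le I(s)+|I-I(s)|$ and evaluate at $s$. Together with harmonization, this gives $\Phi(I)\le I+c[\varphi]$. Hence
$$\Phi(I+c\tau)\le I+c[\varphi]+cH\tau=I+c\tau .$$
By induction $\Phi^n(0)\le I+c\tau$ for all $n$, so $L\le I+c\tau$, which is finite.

Now apply $\Phi^n$ to the inequalities $I\le L+c\tau$ and $L\le I+c\tau$, using $\Phi^n(X+R)=\Phi^n(X)+H^nR$. This gives the bound. Finally, $H^n\tau(s)=\sum_{k>n}\mathbb P_s(T\ge k)=\mathbb E_s[(T-n)^+]$ by (3). ∎

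Equality holds for $\mathtt{while}(x>0)\{x:=x-1\}$ with $x\in\mathbb N$, $f=0$ and $I=cx$.

## 5. Comparison with earlier arguments

**The martingale proof.** The proof in [1] constructs a measure on infinite runs, a shifted filtration, and a stochastic process induced by $I$. It then proves adaptedness and two conditional-expectation identities, identifies $L$ with the mean of the stopped process, and matches two notions of uniform integrability.

This translation can be shortened, but the core argument of [3] remains. Along a run $s_0,s_1,\dots$, it dominates the process by a variable such as
$$W=I(s_0)+\sum_{k<T}|I(s_{k+1})-I(s_k)| ,$$
bounds the mean of $W$ by conditioning, and applies dominated convergence. Since $W$ depends on the whole run, this step leaves the expectation calculus.

In Section 3, the state function $c\tau$ takes the place of $W$. Dominated convergence is replaced by a second use of Lemma 2, the same induction that settles (a) and (c). The only additional work for (b) is the triangle inequality (6).

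**The unique-fixed-point rule.** The rule of [7] concludes $I\le L$ for a subinvariant $I$, given $U\ge I$ with $\Phi(U)\le U$ and a finite $V$ with $U+HV\le V$. These premises force $GI\le GU\le V$, so $GI$ must be finite. Condition (b) does not imply this. Consider
$$\mathtt{while}(x>0)\,\bigl\{\,\{x:=x+1\}\ \bigl[\tfrac{x}{x+2}\bigr]\ \{x:=-x/2\}\,\bigr\},\qquad f=I=|x| .$$
For $x>0$, direct calculation gives
$$HI=x,\qquad \Delta I=\frac{2x}{x+2}\le2,\qquad \mathbb P_x(T>n)=\frac{x(x+1)}{(x+n)(x+n+1)},\qquad \tau=x+1 .$$
So $I=\Phi(I)$ and (b) holds. However,
$$H^nI(x)\ \ge\ (x+n)\,\mathbb P_x(T>n)=\frac{x(x+1)}{x+n+1},$$
so $GI(x)=\infty$. Thus Theorem 1(b) cannot be obtained by applying that rule to $\Phi$ and $I$.
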